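\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{{\bf Generalized twisted modules associated to inner automorphisms
via a first-order differential equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's theorem that Li's operator $\Delta(x)$,
attached to a primary vector $u$ of weight $1$, turns strongly $\C$-graded
generalized modules for a vertex operator algebra into strongly $\C$-graded
generalized twisted modules. The zero mode of $u$ need not be semisimple, and
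its eigenvalues are arbitrary complex numbers. The theorem rests on a
conjugation formula for $\Delta(x)$, which is usually obtained by
exponentiating a commutator formula. We obtain it by differentiating once with
respect to $x$: the expression to be computed is constant, and is therefore
equal to its leading term at infinity.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Huang's paper \cite{H}, Theorem 5.5 there. Let $V$ be a vertex operator algebra
with $V_{(0)}=\C\one$ and without negative weights, and let $u\in V_{(1)}$
satisfy $L(1)u=0$. Write $Y(u,x)=\sum_{n}u_nx^{-n-1}$ and set
\begin{equation}\label{Delta}
\Delta(x)=x^{u_0}\exp\Bigl(\sum_{n\ge 1}\frac{(-1)^{n-1}}{n}\,u_nx^{-n}\Bigr).
\end{equation}
The theorem says that replacing the vertex operators $Y_W(v,x)$ of a strongly
$\C$-graded generalized $V$-module by $Y_W(\Delta(x)v,x)$ produces a module
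twisted by the automorphism $e^{2\pi\sqrt{-1}\,u_0}$.

The operator (\ref{Delta}) is due to Li \cite{L1}, who treated semisimple $u_0$
with eigenvalues in $\frac1k\Z$. A logarithmic version was used by Adamovi\'c
and Milas \cite{AM} to construct intertwining operators. Huang and Sadowski
\cite{HS} extended the theorem to modules that are already twisted, quoting the
main properties of $\Delta(x)$ from \cite{H}.

The substance of the theorem is the {\it conjugation formula}
\begin{equation}\label{conj}
\Delta(x)Y(a,y)b=Y(\Delta(x+y)a,y)\Delta(x)b\qquad(a,b\in V).
\end{equation}
In \cite{H}, $\Delta(x)$ is split into three factors, coming from the
semisimple part of $u_0$, its nilpotent part and the positive modes. A
commutator formula is proved for each exponent, the three formulas are
exponentiated, and the results are recombined. The most economical earlier
approach that we know is Li's \cite{L2,L3}. It regards the whole exponent as a
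pseudo-derivation in the sense of Etingof and Kazhdan \cite{EK}, namely the zero
mode of $u\otimes\log x$ in a tensor product vertex algebra, and exponentiates
it. As $u_0$ is not in general locally nilpotent, this exponential is taken in
a ring of formal power series in $\log x$. To reach the theorem one must still
pass from the series $e^{u_0\log x}$ to the operator $x^{u_0}$, which has
complex powers of $x$ and only finitely many powers of $\log x$ on each vector.
For semisimple $u_0$ with rational eigenvalues, \cite{L3} also contains a
construction using contragredient modules for two conformal vectors.

Our proof of (\ref{conj}) exponentiates no commutator formula. The logarithmic
derivative of $\Delta(x)$ is the singular part of $-Y(u,-x)$. Consequently the
ordinary commutator formula says precisely that
\[
\Delta(x)^{-1}Y(\Delta(x+y)a,y)\Delta(x)b
\]
does not depend on $x$. Setting $x^{-1}$ and $\log x$ equal to $0$ shows that it
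is $Y(a,y)b$. This argument handles all of $\Delta(x)$ at once, whether or not
$u_0$ is semisimple. It needs no commutator formula for an integrated vertex
operator or for the Jordan components of $u_0$, no auxiliary vertex algebra, and
no completion in $\log x$.

Identifying a solution of a differential equation by its leading term is of
course a classical device. Fundamental solutions of connections occur in the
work of Feigin and Lentner \cite{FL} and Iwane \cite{I} on connection-twisted
modules. Their connections take values in derivations of $V$, whereas our
equation involves all the nonnegative modes of $u$. What we believe to be new is
the proof of (\ref{conj}). The passage from (\ref{conj}) to the axioms follows
\cite{H}, with a shortcut from \cite{L3}; we give it in full. We assume only the
commutator formula, skew-symmetry, weak commutativity and associativity, and the
other basic facts about untwisted modules found in \cite{FHL,LL}.

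Section 2 contains the definitions and some elementary facts about $u$. In
Section 3 we prove the conjugation formula, and in Section 4 we deduce the
theorem.

\section{Strongly $\C$-graded generalized modules and twisted modules}

We keep $V$ and $u$ as in the introduction, and write $v_n$ for the modes of
$v\in V$ on $V$ or on an untwisted module. Since $u_0$ preserves the
finite-dimensional spaces $V_{(n)}$, the algebra $V$ is the direct sum of the
generalized eigenspaces $V^{[\alpha]}$, $\alpha\in\C$, of $u_0$.

As in \cite[Theorem 5.5]{H}, we fix a strongly $\C$-graded generalized
$V$-module $(W,Y_W)$ (see \cite{HLZ}) whose $\C$-grading comes from $u_0$. Thus
$W$ is a weak $V$-module and
$W=\coprod_{n,\alpha\in\C}W^{[\alpha]}_{\langle n\rangle}$, where
$W^{[\alpha]}_{\langle n\rangle}$ is the joint generalized eigenspace of the
commuting operators $L(0)$ and $u_0$ with eigenvalues $n$ and $\alpha$. These
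spaces are finite dimensional, and $W^{[\alpha]}_{\langle n+l\rangle}=0$ for
fixed $n,\alpha$ and sufficiently negative $l$. Let $W'$ be the direct sum of
their duals. ``Homogeneous'' will always refer to both gradings.

Let $R$ be the algebra of finite linear combinations of the formal monomials
$x^\alpha(\log x)^k$, $\alpha\in\C$, $k\in\N$. For $p\in\Z$ and $z\in\C^\times$,
put $l_p(z)=\log|z|+\sqrt{-1}(\arg z+2\pi p)$, where $0\le\arg z<2\pi$. Given an
expression $X(x)$, its {\it $p$-th branch} $X^p(z)$ is obtained by substituting
$e^{\alpha l_p(z)}$ for $x^\alpha$ and $l_p(z)$ for $\log x$.

\begin{defn}[{\cite[Definition 3.1]{H}}]\label{def}
Let $g$ be an automorphism of $V$ such that $g-e^{2\pi\sqrt{-1}\,\alpha}$ is
locally nilpotent on each $V^{[\alpha]}$. A {\it strongly $\C$-graded
generalized $g$-twisted $V$-module} consists of a space
$M=\coprod_{n,\alpha\in\C}M^{[\alpha]}_{[n]}$, an action of $g$ on $M$ and a
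linear map $Y^g:V\otimes M\to M\{x\}[\log x]$, with branches $Y^{g;p}$, subject
to these axioms.
\begin{enumerate}
\item {\it Grading restriction}: $\dim M^{[\alpha]}_{[n]}<\infty$, and
$M^{[\alpha]}_{[n+l]}=0$ for fixed $n,\alpha$ and sufficiently negative $l$.

\item {\it Equivariance}: $Y^{g;p}(gv,z)=Y^{g;p+1}(v,z)$.

\item {\it Identity}: $Y^g(\one,x)=1$.

\item {\it Duality}: Let $\pi_n$ denote projection to weight $n$. Given
$a,b\in V$, $w\in M$ and $w'\in\coprod(M^{[\alpha]}_{[n]})^*$, there are
$t\in\Z_+$ and finitely many $\phi_k,\psi_k\in R$ such that, for every $p$, the
series
\begin{align}
&\sum_n\langle w',Y^{g;p}(a,z_1)\pi_nY^{g;p}(b,z_2)w\rangle,
&&|z_1|>|z_2|>0,\label{prod1}\\
&\sum_n\langle w',Y^{g;p}(b,z_2)\pi_nY^{g;p}(a,z_1)w\rangle,
&&|z_2|>|z_1|>0,\label{prod2}\\
&\sum_n\langle w',Y^{g;p}(\pi_nY(a,z_1-z_2)b,z_2)w\rangle,
&&|z_2|>|z_1-z_2|>0,\label{iter}
\end{align}
converge absolutely in the regions shown, with sum
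\begin{equation}\label{branch}
(z_1-z_2)^{-t}\sum_k\phi_k^p(z_1)\psi_k^p(z_2).
\end{equation}
For (\ref{iter}), this value of the sum is required when
$|\arg z_1-\arg z_2|<\pi/2$.

\item {\it Gradings}: $Y^g(\omega,x)=\sum_{m\in\Z}L^g(m)x^{-m-2}$, and
$L^g(0)-n$ and $g-e^{2\pi\sqrt{-1}\,\alpha}$ are nilpotent on
$M^{[\alpha]}_{[n]}$. For $v\in V^{[\alpha]}$, the coefficients of $Y^g(v,x)$
map $M^{[\beta]}$ to $M^{[\alpha+\beta]}$, and $gY^g(v,x)=Y^g(gv,x)g$.

\item {\it $L(-1)$-derivative}: $\frac{d}{dx}Y^g(v,x)=Y^g(L(-1)v,x)$.
\end{enumerate}
\end{defn}

\begin{rema}\label{conventions}
Axiom 2 is the identity that is verified in the proof of \cite[Theorem 5.5]{H},
and it agrees with the convention of \cite{B}. The definition printed in
\cite{H} has instead
\begin{equation}\label{opposite}
Y^{g;p+1}(gv,z)=Y^{g;p}(v,z),
\end{equation}
which requires $-u$ in place of $u$ in (\ref{Delta}), as pointed out in
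\cite[Section 4]{HS}. We prove both versions. The condition on arguments in
Axiom 4 comes from \cite{HY}. Some such condition is unavoidable, because the
sum of (\ref{iter}) is continuous in $z_1$ and $l_p(z_1)$ is not. In Axiom 1,
$l$ may range over the integers or over the reals, provided that the same choice
is made for $W$.
\end{rema}

The next statement is the standard duality for untwisted modules \cite{FHL,LL}.
We recall the argument to show that it applies to generalized modules.

\begin{prop}\label{untwisted}
For $a,b\in V$, $w\in W$ and $w'\in W'$, there is
$Q\in\C[x_1^{\pm1},x_2^{\pm1},(x_1-x_2)^{-1}]$ such that
\[
\langle w',Y_W(a,x_1)Y_W(b,x_2)w\rangle,\qquad
\langle w',Y_W(b,x_2)Y_W(a,x_1)w\rangle
\]
are the Laurent expansions of $Q(x_1,x_2)$ in $|x_1|>|x_2|>0$ and in
$|x_2|>|x_1|>0$, and $\langle w',Y_W(Y(a,y)b,x_2)w\rangle$ is the Laurent
expansion of $Q(x_2+y,x_2)$ in $|x_2|>|y|>0$.
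\end{prop}

\begin{proof}
Take the four vectors homogeneous. By weak commutativity, multiplication by
$(x_1-x_2)^t$, with $t$ large, turns the two products into one series
$P(x_1,x_2)$. It is lower truncated in both variables and has a fixed total
degree, so it is a Laurent polynomial. By weak associativity, the iterate
multiplied by $y^t(x_2+y)^l$ equals $(x_2+y)^lP(x_2+y,x_2)$ for large $l$.
Division in $\C((x_1))((x_2))$, $\C((x_2))((x_1))$ and $\C((x_2))((y))$,
respectively, gives the assertion with $Q=P/(x_1-x_2)^t$.
\end{proof}

For reasons of weight, $u_nu=L(n)u=0$ for $n\ge2$, and $u_1u=\mu\one$ for some
$\mu\in\C$. The commutator formula, valid on $V$ and on $W$, reads
\begin{equation}\label{comm}
[u_m,Y(a,y)]=\sum_{j\ge0}\binom mj y^{m-j}\,Y(u_ja,y).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item The operators $u_n$, $n\ge0$, commute with one another.
\item For $n\ge0$, $u_n\one=0$ and $u_n\omega=\delta_{n,1}u$.
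\item Let $g_u=e^{2\pi\sqrt{-1}\,u_0}$ and let $M$ be $V$ or $W$. For
$v\in V^{[\alpha]}$ and $w\in M^{[\beta]}$, we have
$v_nw\in M^{[\alpha+\beta]}$ and $g_u(v_nw)=(g_uv)_n\,g_uw$.
\end{enumerate}
In particular, $g_u$ is an automorphism of $V$.
\end{lemma}

\begin{proof}
For $m,n\ge0$, (\ref{comm}) gives $[u_m,u_n]=(u_0u)_{m+n}$. This is both
antisymmetric and symmetric in $m$ and $n$, hence zero. Part 2 follows from the
creation property and from skew-symmetry:
\[
Y(u,y)\omega=e^{yL(-1)}\bigl(y^{-2}u-y^{-1}L(-1)u+\cdots\bigr)
\in y^{-2}u+V[[y]].
\]
By (\ref{comm}) with $m=0$, the map $v\otimes w\mapsto v_nw$ intertwines the
locally finite operators $u_0\otimes1+1\otimes u_0$ and $u_0$. So it respects
their generalized eigenspaces and their exponentials, which is Part 3.
\end{proof}

\section{Differentiating the operator $\Delta(x)$}

We now prove (\ref{conj}). Vertex operators are extended $R$-linearly. For
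$f\in R$, the notation $f(x+y)$ means $e^{y\,d/dx}f(x)\in R[[y]]$; this shift is
an algebra homomorphism commuting with $d/dx$. The kernel of $d/dx$ on $R$ is
$\C$, since for a polynomial $P$ the derivative of $x^\alpha P(\log x)$ is
$x^{\alpha-1}(\alpha P+P')(\log x)$.

In (\ref{Delta}), $x^{u_0}$ acts on $V^{[\alpha]}$ as
$x^\alpha e^{(u_0-\alpha)\log x}$. The commuting operators
$u_0-\alpha,u_1,u_2,\dots$ act nilpotently on each finite-dimensional space
$V^{[\alpha]}\cap\coprod_{n\le N}V_{(n)}$, and almost all of them vanish there.
On such a space $\Delta(x)$ is therefore an invertible matrix over $R$.
Differentiating (\ref{Delta}), we get
\begin{equation}\label{ode}
\frac{d}{dx}\Delta(x)=A(x)\Delta(x),\qquad
A(x)=\sum_{m\ge0}(-1)^mu_mx^{-m-1}.
\end{equation}
Multiply (\ref{comm}) by $(-1)^mx^{-m-1}$ and sum over $m\ge0$. The coefficient
of $Y(u_ja,y)$ becomes
$\frac1{j!}\partial_y^j(x+y)^{-1}=(-1)^j(x+y)^{-j-1}$, so
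\begin{equation}\label{A}
[A(x),Y(a,y)]=Y(A(x+y)a,y).
\end{equation}
(This familiar form of the commutator formula is the pseudo-derivation identity
of \cite{EK} for the function $x^{-1}$.)

\begin{thm}\label{conjthm}
The conjugation formula {\rm(\ref{conj})} holds in $(V\otimes R)((y))$.
\end{thm}

\begin{proof}
Let $a\in V^{[\alpha]}$ and $b\in V^{[\beta]}$. Put $\tilde a=\Delta(x+y)a$,
$\tilde b=\Delta(x)b$ and
\[
F=\Delta(x)^{-1}Y(\tilde a,y)\tilde b .
\]
This is an element of $(V\otimes R)((y))$, because the coefficients of
$\tilde a$ and $\tilde b$ lie in a finite-dimensional subspace of $V$. By
(\ref{ode}) and (\ref{A}),
\[
\Delta(x)\frac{\partial F}{\partial x}
=-A(x)Y(\tilde a,y)\tilde b+Y(A(x+y)\tilde a,y)\tilde b
+Y(\tilde a,y)A(x)\tilde b=0 .
\]
Hence $F\in V((y))$.

To find this constant, let $S=\C[x^{-1},\log x]$ and let $\varepsilon:S\to\C$ be
the algebra homomorphism sending $x^{-1}$ and $\log x$ to $0$. By (\ref{Delta}),
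on each $V^{[\gamma]}$ the operators $x^{-\gamma}\Delta(x)$ and
$x^{\gamma}\Delta(x)^{-1}$ have entries in $S$, and $\varepsilon$ takes them to
the identity. Likewise $x^{-\gamma}\Delta(x+y)$ has entries in $S[[y]]$ and is
taken to the identity, since $d/dx$ maps $x^\gamma S$ into $x^{\gamma-1}S$. By
Lemma \ref{basic}, $Y(\tilde a,y)\tilde b$ has coefficients in
$V^{[\alpha+\beta]}$. Therefore
\[
F=\varepsilon(F)=\varepsilon\Bigl(x^{\alpha+\beta}\Delta(x)^{-1}\,
Y(x^{-\alpha}\tilde a,y)\,x^{-\beta}\tilde b\Bigr)=Y(a,y)b .\qedhere
\]
\end{proof}

\section{The generalized twisted module associated to $u$}

It remains to check the axioms for the map
\[
Y^{(u)}_W(v,x)=Y_W(\Delta(x)v,x).
\]
As $\Delta(x)v\in V\otimes R$, this map sends $V\otimes W$ to $W\{x\}[\log x]$,
and its matrix coefficients $\langle w',Y^{(u)}_W(v,x)w\rangle$ lie in $R$. We
begin with the new weights.

\begin{lemma}\label{L0}
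We have
$Y_W^{(u)}(\omega,x)=Y_W(\omega,x)+x^{-1}Y_W(u,x)+\frac{\mu}{2}x^{-2}$. The
coefficient of $x^{-2}$ is $L^{(u)}(0)=L(0)+u_0+\frac\mu2$, and the joint
generalized eigenspace of $L^{(u)}(0)$ and $u_0$ with eigenvalues $n$ and
$\alpha$ is
\begin{equation}\label{grading}
W^{[\alpha]}_{[n]}=W^{[\alpha]}_{\langle n-\alpha-\mu/2\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, the two factors in (\ref{Delta}) commute and $x^{u_0}$
fixes $\omega$. The exponent in the second factor sends $\omega$ to $x^{-1}u$,
$u$ to $\mu x^{-1}\one$ and $\one$ to $0$. Thus
$\Delta(x)\omega=\omega+x^{-1}u+\frac\mu2x^{-2}\one$, and all the assertions
follow.
\end{proof}

(In \cite{H} the term $\mu/2$ appears with the opposite sign; this is corrected
in \cite{HS}.) We can now prove Huang's theorem.

\begin{thm}\label{main}
With the grading {\rm(\ref{grading})} and the action
$e^{2\pi\sqrt{-1}\,u_0}$ of $g_u$, the map $Y^{(u)}_W$ makes $W$ a strongly
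$\C$-graded generalized $g_u$-twisted $V$-module.
\end{thm}

\begin{proof}
For fixed $\alpha$, (\ref{grading}) shifts all weights by a constant. So Axiom 1
is inherited from $W$, and the graded dual is still $W'$. Since $x^{u_0}$ has
$p$-th branch $e^{l_p(z)u_0}$, we have $\Delta^{p+1}(z)=\Delta^p(z)g_u$. This
gives Axiom 2, because $Y_W$ involves only integral powers of $x$. Axiom 3 holds
because $\Delta(x)\one=\one$. Axiom 5 follows from Lemmas \ref{basic} and
\ref{L0}, since $\Delta(x)$ commutes with $u_0$.

For Axiom 6 we argue as in \cite[Section 3]{L3}. Take $b=\one$ in (\ref{conj})
and compare the coefficients of $y$:
\[
\Delta(x)L(-1)a=L(-1)\Delta(x)a+\Bigl(\frac{d}{dx}\Delta(x)\Bigr)a .
\]
Applying $Y_W(\,\cdot\,,x)$ gives
$Y^{(u)}_W(L(-1)a,x)=\frac{d}{dx}Y^{(u)}_W(a,x)$.

For Axiom 4 we may take $a$, $b$ and $w$ homogeneous. Write
\[
\Delta(x)a=\sum_i\phi_i(x)a^i,\qquad \Delta(x)b=\sum_j\psi_j(x)b^j
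\]
as finite sums, with $\phi_i,\psi_j\in R$ and homogeneous $a^i,b^j\in V$. Let
$Q_{ij}$ be the rational function that Proposition \ref{untwisted} attaches to
$a^i,b^j,w,w'$. Then
\begin{equation}\label{f}
\sum_{i,j}\phi_i^p(z_1)\psi_j^p(z_2)Q_{ij}(z_1,z_2)
\end{equation}
has the form (\ref{branch}). The series (\ref{prod1}) and (\ref{prod2}) are
obtained from (\ref{f}) by expanding each $Q_{ij}$ in the relevant region. The
projections $\pi_n$ merely group the terms, since the vectors $(a^i)_mw$ and
$(b^j)_mw$ are homogeneous. So both series converge absolutely to (\ref{f}).

To treat (\ref{iter}), we use (\ref{conj}) to obtain the following identity in
$R((y))$:
\[
\sum_{m\in\Z}\langle w',Y^{(u)}_W(a_mb,x)w\rangle\,y^{-m-1}
=\sum_{i,j}\phi_i(x+y)\psi_j(x)\langle w',Y_W(Y(a^i,y)b^j,x)w\rangle .
\]
Evaluate the $p$-th branch of each coefficient at $z_2$. The left side becomes,
term by term, the series (\ref{iter}) with $y$ in place of $z_1-z_2$. On the
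right, the last factor becomes the Laurent series of $Q_{ij}(z_2+y,z_2)$ on
$0<|y|<|z_2|$. The factor $\phi_i(x+y)$ becomes the Taylor series of the
holomorphic function on $|y|<|z_2|$ obtained from $\phi_i$ by substituting
\[
\lambda(y)=l_p(z_2)+\mathrm{Log}(1+y/z_2)
\]
for $\log x$ and $e^{\alpha\lambda(y)}$ for $x^\alpha$, where $\mathrm{Log}$ is
the principal logarithm. A product of absolutely convergent series is absolutely
convergent. Hence (\ref{iter}) converges absolutely on the whole region
$|z_2|>|z_1-z_2|>0$, and its sum is (\ref{f}) with $\lambda(z_1-z_2)$ in place
of $l_p(z_1)$. Both of these numbers are logarithms of $z_1$. If
$|\arg z_1-\arg z_2|<\pi/2$, both have imaginary part within $\pi/2$ of that of
$l_p(z_2)$, so they are equal. This proves Axiom 4.
\end{proof}

Finally, we record the version for the other convention in Remark
\ref{conventions}.

\begin{cor}
Suppose that Axiom 2 is replaced by {\rm(\ref{opposite})}. Then $Y^{(-u)}_W$
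makes $W$ a strongly $\C$-graded generalized $g_u$-twisted $V$-module, with
$W^{[\alpha]}_{[n]}=W^{[\alpha]}_{\langle n+\alpha-\mu/2\rangle}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $-u$. Axiom 2 for $g_{-u}=g_u^{-1}$ is
(\ref{opposite}) for $g_u$. The other axioms are unaffected when $\alpha$ is
relabelled as $-\alpha$ and $g_{-u}$ is replaced by its inverse on both $V$ and
$W$.
\end{proof}

\end{document}
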